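\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\Ass}{\operatorname{Ass}}

\title{Measurable factors of zero entropy algebraic $\Z^d$-actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A factor of an algebraic $\Z^d$-action is an invariant $\sigma$-algebra of
measurable sets. We prove that every factor of a mixing zero entropy group
shift is generated by the clopen sets it contains, and that every measurable
isomorphism between two such factors is continuous.
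\end{abstract}

\section{Introduction}
Let $(X,\alpha)$ be an algebraic $\Z^d$-action, so that $\Z^d$ acts by
continuous automorphisms on a compact metrizable abelian group $X$. Let
$\lambda$ be the Haar measure. We call $(X,\alpha)$ a {\it group shift\/} if
$X$ is a closed shift invariant subgroup of $F^{\Z^d}$ for a finite abelian
group $F$, and $\alpha$ is the shift. Up to algebraic conjugacy these are
exactly the expansive algebraic actions on zero dimensional groups.

A {\it factor\/} of $(X,\alpha)$ is an invariant $\sigma$-algebra $\A$ of
measurable sets which contains the null sets. The translates of any family
of clopen sets generate a factor. Factors of this kind are those defined by
countably many sliding block codes.

\medskip
Schmidt \cite{Sc2} conjectured that all measurable conjugacies between mixing
zero entropy algebraic $\Z^d$-actions are affine. This has been proved under
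various additional hypotheses in \cite{KKS}, \cite{KS}, \cite{BS}, \cite{E},
\cite{B3} and \cite{EL}. Describing all factors is a harder problem, since
no algebraic structure is given on the target. For actions on solenoids
without virtually cyclic factors, Einsiedler and Lindenstrauss
\cite[Corollary 1.5]{EL} showed that every factor is obtained by dividing
first by a closed subgroup and then by a finite group of affine maps.

For group shifts both statements fail. Bhattacharya \cite{B1} constructed
mixing zero entropy group shifts $H,K\subset\F_2^{\Z^d}$ such that the
pointwise product $x\star y$ of any two elements of $H$ lies in $K$. This
makes $(x,y,z)\mapsto(x,y,x\star y+z)$ a non-affine self-conjugacy of
$H\times H\times K$. The factor defined by $x\star y+z$ has non-atomic
fibres, and no non-zero translation preserves this function. So it is not of
the form described in \cite{EL}. This leads to the following question.

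\medskip\noindent
{\bf Question.} {\it Does a mixing zero entropy group shift have any
measurable factors beyond those which can be written down by such local
formulas?}

\medskip
We show that it does not.

\begin{theorem}\label{main}
Every factor of a mixing zero entropy group shift is generated, modulo null
sets, by the clopen sets which it contains.
\end{theorem}

No irreducibility is assumed, and there is no restriction on $d$, on the
alphabet or on the entropy of subactions. The clopen sets of a factor are,
moreover, determined by its measurable structure.

\begin{theorem}\label{cont}
Let $\A$ be a factor of a mixing zero entropy group shift, and let
$(Y,\beta)$ be any mixing algebraic $\Z^d$-action. Every equivariant
embedding of the measure algebra of $\A$ into that of $Y$ takes clopen sets
to clopen sets.
\end{theorem}

For a factor $\A$, let $X_\A$ be the zero dimensional quotient of $X$ obtained
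by identifying points which lie in the same clopen sets of $\A$. We give it
the image of $\lambda$.

\begin{cor}\label{cor}
Let $(X,\alpha)$ be a mixing zero entropy group shift.
\begin{enumerate}
\item If $F=\F_p^k$, every factor is generated by countably many maps
$X\to\F_p^{\Z^d}$, each built from constants and the $k$ coordinate maps by
finitely many shifts, sums and pointwise products.
\item $X_\A$ is a topological model of $\A$. Every measurable factor map
between two such models, arising from the same or from different mixing zero
entropy group shifts, agrees a.e.\ with a continuous map.
\item The set of factors of $(X,\alpha)$, with the strong operator topology
on conditional expectations, is totally disconnected.
\end{enumerate}
\end{cor}

The proofs start from the failure of higher order mixing caused by the
Frobenius map \cite{L}. Its use to prove continuity of measurable equivariant
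maps between algebraic actions goes back to \cite{B2} and \cite{BS};
Theorem \ref{cont} extends that continuity to arbitrary factors. Half-spaces
and valuations were used for rigidity in \cite{E}, \cite{EW} and \cite{B3}.
Our dual functions are modelled on those of \cite{GT}, and the operators of
Section 5 are in the spirit of Host's study of pairwise independent joinings
\cite{H}. The main new step is Proposition \ref{mult}. It shows that the
conditional expectation on an arbitrary factor commutes with a Fourier
multiplier along the cosets of a suitable subgroup.

We do not know whether the translates of finitely many clopen sets always
suffice in Theorem \ref{main}. The method also says nothing about Schmidt's
conjecture for connected groups.

\section{Dual modules}
We write $\Gamma=\Z^d$, and $T_ng=g\circ\alpha(n)$ for $n\in\Gamma$. Let
$(X,\alpha)$ be a mixing zero entropy group shift. Its dual group $M$ has
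finite exponent and is a finitely generated module over
$\Z[\Gamma]=\Z[u_1^{\pm1},\ldots,u_d^{\pm1}]$. If $\chi_a$ is the character
given by $a\in M$, then $T_n\chi_a=\chi_{u^na}$. Mixing means that no
associated prime of $M$ contains $u^n-1$ with $n\ne0$. Zero entropy means that
the quotient ring by each associated prime has Krull dimension less than $d$.
For these facts see \cite[Theorem 6.5 and Proposition 19.4]{Sc1}.

We first enlarge the coefficients. Let $p_1^{e_1}\cdots p_r^{e_r}$ be the
exponent of $M$. Given $\ell\ge1$, put $q_s=p_s^\ell$. Let $\OO_s$ be the
Galois ring which is free of rank $\ell$ over $\Z/p_s^{e_s}\Z$ and satisfies
$\OO_s/p_s\OO_s=\F_{q_s}$. We set
$$\OO=\OO_1\times\cdots\times\OO_r,\qquad R=\OO[\Gamma].$$
For a prime ideal $\p\subset R$ the image of $\OO$ in $R/\p$ is one of the
fields $\F_{q_s}$. We denote its cardinality by $q(\p)$.

\medskip\noindent
{\it Definition.} A finitely generated $R$-module $M$ is {\it admissible\/}
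if every $\p$ in the set $\Ass(M)$ of associated primes has these properties:
\begin{enumerate}
\item[(a)] $u^n-1\notin\p$ for all $n\ne0$;
\item[(b)] $\dim R/\p<d$;
\item[(c)] the variety of $\p$ has a smooth point which is rational over
$\F_{q(\p)}$.
\end{enumerate}

\begin{prop}
For a suitable $\ell$, the $R$-module $M\otimes\OO$ is admissible.
\end{prop}
{\bf Proof.} By flat base change, its associated primes define the
irreducible components, over the fields $\F_{q_s}$, of the varieties of the
associated primes of $M$. So (a) and (b) are inherited. These varieties are
geometrically reduced. We choose a smooth point on each of their geometric
components, and then $\ell$ so that all the chosen points are rational.
$\hfill\Box$

\medskip
The action dual to $M\otimes\OO$ is $X^\ell$. A factor of $X$ can be regarded
as a factor of $X^\ell$, and it then contains the same clopen sets. Therefore
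{\it from now on we assume that $M$ is an admissible $R$-module.} We denote
by $\kappa<d$ the largest of the numbers $\dim R/\p$, $\p\in\Ass(M)$.

There is a filtration
\begin{equation}\label{filt}
0=M_0\subset M_1\subset\cdots\subset M_k=M
\end{equation}
in which each quotient is a torsion-free $R/\p$-module for some
$\p\in\Ass(M)$. Indeed, by primary decomposition it suffices to treat a
module with a single associated prime $\p$, and there we can take the
submodules annihilated by the powers of $\p$.

A finite set $S\subset\Gamma$ is {\it $\p$-independent\/} if the monomials
$u^n$, $n\in S$, are linearly independent over $\F_{q(\p)}$ in $R/\p$. Let
$\sigma_q$ be the $\OO$-algebra endomorphism of $R$ with
$\sigma_q(u^n)=u^{qn}$. If $q=q(\p)$, then $\sigma_q(f)\equiv f^q$ modulo
$\p$. Hence
\begin{equation}\label{frob}
\sigma_{q(\p)}(\p)\subset\p .
\end{equation}

\begin{lemma}\label{growth}
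Let $a\in M$ have order a power of $p_s$, and let $q=q_s$. There is a
constant $C$ such that, for all $j,K\ge1$, the group generated by
$\{u^{q^jn}a:\|n\|_\infty\le K\}$ has at most $\exp(CK^\kappa)$ elements.
\end{lemma}
{\bf Proof.} The element $a$ is annihilated by a product $I$ of associated
primes of characteristic $p_s$. By (\ref{frob}), the map
$f\mapsto\sigma_q^j(f)a$ factors through $R/I$. As $\dim R/I\le\kappa$, the
theory of Hilbert polynomials shows that the $\OO$-span of
$\{u^n:\|n\|_\infty\le K\}$ in $R/I$ has length $O(K^\kappa)$.
$\hfill\Box$

\begin{lemma}\label{indep}
Let $N$ be an $R$-module with a finite filtration whose quotients are
torsion-free $R/\p$-modules, for certain primes $\p\in\Ass(M)$. Let
$q\in\{q_1,\ldots,q_r\}$. Let $S\subset\Gamma$ be a finite set which is
$\p$-independent for each of these primes with $q(\p)=q$. If $a_n\in N$,
$n\in S$, are not all zero, then $\sum_{n\in S}u^{q^jn}a_n\ne0$ for all
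sufficiently large $j$.
\end{lemma}
{\bf Proof.} We pass to the smallest term of the filtration containing all
the $a_n$, and divide by the preceding term. Applying a linear functional, we
may then assume that $N$ is the field of fractions of $R/\p$.

Suppose that $q=q(\p)$. By (c), $N$ embeds over $\F_q$ in a field of iterated
Laurent series over $\F_q$. So it has a valuation $w$, with values in an
ordered group, whose residue field is $\F_q$. The $\F_q$-span of
$\{u^n:n\in S\}$ therefore has a basis $(f_i)$ with distinct valuations. As
$f\mapsto f^q$ is $\F_q$-linear, our sum equals $\sum b_if_i^{q^j}$, where the
$b_i\in N$ do not depend on $j$ and are not all zero. For large $j$ the
non-zero terms have distinct valuations $w(b_i)+q^jw(f_i)$. Hence the sum is
non-zero.

Suppose now that $q$ is prime to the characteristic $p$ of $N$. Consider the
linear recurrence $t\mapsto\sum a_n(u^n)^t$. By (a) and the Vandermonde
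determinant, its zero set contains no infinite arithmetic progression.
Derksen's theorem \cite{D} then says that the zero set is contained in the
union of a finite set and finitely many sets of the form
$$\{c_0+c_1p^{k_1}+\cdots+c_mp^{k_m}:k_i\ge0\},\qquad c_i\in\mathbb{Q}.$$
By the theorem on unit equations \cite{Ev}, a homogeneous linear equation has
only finitely many solutions, up to scaling, in a finitely generated subgroup
of $\mathbb{Q}^\times$ for which no proper subsum vanishes. We apply this to a
minimal vanishing subsum of $q^j-c_0-\sum c_ip^{k_i}$ containing $q^j$. It
follows that each of the above sets contains only finitely many powers of $q$.
$\hfill\Box$

\section{Dual functions}
We fix a non-principal ultrafilter $\omega$ on $\mathbb{N}$. Put
$\Delta=\Gamma^r$, and for $j\in\mathbb{N}^r$ define
$\delta_j:\Delta\to\Gamma$ by
$$\delta_j(n_1,\ldots,n_r)=q_1^{j_1}n_1+\cdots+q_r^{j_r}n_r .$$
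In this section $\lim_j$ stands for
$\lim_{j_1\to\omega}\cdots\lim_{j_r\to\omega}$, and ``almost all $j$'' refers
to the corresponding ultrafilter. For $n\ne0$ we have
$\lim_j\delta_j(n)=\infty$.

Let $\nu$ be the weak$^*$ limit of the images of $\lambda$ under the maps
$x\mapsto(\alpha(\delta_jn)x)_{n\in\Delta}$. It is a shift invariant
probability measure on $X^\Delta$, all of whose marginals are $\lambda$. For a
finite set $S\subset\Delta$ and bounded measurable functions $g_n$,
\begin{equation}\label{limit}
\int\prod_{n\in S}g_n(x_n)\,d\nu=
\lim_j\int\prod_{n\in S}T_{\delta_jn}g_n\,d\lambda .
\end{equation}
This follows from the case of continuous functions by approximation. For the
same reason it remains true if two of the $g_n$ are only square integrable.

\medskip\noindent
{\it Definition.} Let $S\subset\Delta\setminus\{0\}$ be finite, and let
$g=(g_n)_{n\in S}$ be measurable functions with $|g_n|\le1$. The {\it dual
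function\/} with inputs $g$ is the weak limit in $L^2$
$$\Phi(g)=\lim_j\prod_{n\in S}T_{\delta_jn}g_n .$$

By (\ref{limit}), $\Phi(g)(x_0)$ is the conditional expectation of
$\prod g_n(x_n)$ given $x_0$. If the inputs are measurable with respect to a
factor, then so is $\Phi(g)$. The definition makes sense for every measure
preserving $\Gamma$-action.

\begin{lemma}\label{dual}
For any mixing algebraic $\Gamma$-action, every dual function agrees a.e.\
with a continuous function, and
$$\|\Phi(g)-\Phi(g')\|_\infty\le\sum_{n\in S}\|g_n-g_n'\|_1 .$$
\end{lemma}
{\bf Proof.} For bounded $h$, mixing gives
$$\Big|\int h\,(\Phi(g)-\Phi(g'))\Big|\le
\sum_n\lim_j\int|h|\,T_{\delta_jn}|g_n-g_n'|=\|h\|_1\sum_n\|g_n-g_n'\|_1 .$$
This proves the inequality. A weak limit of characters is a character or
zero. So $\Phi(g)$ is a trigonometric polynomial whenever its inputs are.
Every input is an $L^1$-limit of trigonometric polynomials bounded by $1$, and
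continuity follows.
$\hfill\Box$

\medskip
For a factor $\A$, let $C(\A)$ be the algebra of continuous $\A$-measurable
complex functions on $X$.

\begin{prop}\label{dense}
Let $B\subset X$ be measurable, and let $V_B$ be the linear span of the dual
functions whose inputs belong to $\{1_B,1-1_B\}$. Then $1_B$ lies in the
$L^2$-closure of $V_B$. In particular, $C(\A)$ is dense in $L^2(\A)$ for every
factor $\A$.
\end{prop}
{\bf Proof.} Let $a\in M$ have prime power order. By Lemma \ref{growth}, the
vector $(\chi_a(x_n))_{\|n\|_\infty\le K}$ takes $\nu$-a.s.\ at most
$\exp(CK^{\kappa+d(r-1)})$ values. Since $\kappa<d$ and these characters
generate the Borel $\sigma$-algebra of $X$, the shift action of $\Delta$ on
$(X^\Delta,\nu)$ has zero entropy. So the process $(1_B(x_n))_{n\in\Delta}$
has zero entropy. Consequently $1_B(x_0)$ is measurable with respect to the
variables $1_B(x_n)$, $n\ne0$, and is an $L^2$-limit of polynomials in them.
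Taking conditional expectations given $x_0$ proves the first assertion. The
second follows from Lemma \ref{dual}.
$\hfill\Box$

\begin{prop}\label{finite}
If $B$ is clopen, then $V_B$ is finite dimensional, and hence $1_B\in V_B$.
\end{prop}
{\bf Proof.} The Fourier transform of $1_B$ is supported on a finite
$\OO$-submodule $E\subset M$. The Fourier transforms of the elements of $V_B$
are then supported on the set of those $a\in M$ for which there is a finitely
supported family $(a_n)$ in $E$ with
\begin{equation}\label{rel}
a=\sum_{n\in\Delta}u^{\delta_jn}a_n\quad\mbox{for almost all }j .
\end{equation}
We show that this set is finite. Taking components, we may assume that $M$ is
a $p_s$-group. Put $q=q_s$, and let $M^\omega$ be the ultrapower of $M$. It
contains $M$ as the constant sequences, and it inherits from (\ref{filt}) a
filtration with torsion-free quotients.

We apply Lemma \ref{indep} in $M$ successively to $j_r,\ldots,j_{s+1}$. This
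shows that (\ref{rel}) still holds after deleting all terms with
$(n_{s+1},\ldots,n_r)\ne0$. Next we regard $j_s$ as the index of the
ultrapower, and apply the lemma in $M^\omega$ to $j_{s-1},\ldots,j_1$. This
deletes the terms with $(n_1,\ldots,n_{s-1})\ne0$.

Now let $R$ act on $M^\omega$ in a second way, by
$f*(b_j)=(\sigma_q^j(f)b_j)$. We have shown that $a$ belongs to
$E^*=M\cap(R*E)$. Fix $i$, and let $\p$ be the prime attached to
$M_i/M_{i-1}$. Since $R*E$ is Noetherian, its submodule $R*(E^*\cap M_i)$ is
generated by a finite set $E_i\subset E^*\cap M_i$. Let $U$ be the finite
$\F_q$-span of the image of $E_i$ in $M_i/M_{i-1}$. The image $\bar b$ of any
$b\in E^*\cap M_i$ satisfies a relation
$$\bar b=\sum_{n\in S}u^{q^jn}c_n,\qquad c_n\in U,$$
for $\omega$-almost all $j$. By (\ref{frob}) we may assume that $S$ is
$\p$-independent and contains $0$. Lemma \ref{indep} then gives
$\bar b=c_0\in U$. Thus every quotient $(E^*\cap M_i)/(E^*\cap M_{i-1})$ is
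finite, and so is $E^*$.
$\hfill\Box$

\section{A canonical quotient}
In this section and the next, $M\ne0$. We choose $\p_0\in\Ass(M)$ with
$\dim R/\p_0=\kappa$ whose family of independent sets is maximal under
inclusion, among associated primes of the same dimension and characteristic.
Let $p$ be its characteristic and $q=q(\p_0)$. Let $\Pi$ be the set of
associated primes of characteristic $p$ with the same independent sets as
$\p_0$.

After renumbering, $u_1,\ldots,u_\kappa$ are algebraically independent modulo
$\p_0$. Suppose that $\q\in\Ass(M)$ has characteristic $p$, and that every
$\p_0$-independent set is $\q$-independent. Then $u_1,\ldots,u_\kappa$ are
algebraically independent modulo $\q$. Hence $\dim R/\q=\kappa$, and
$\q\in\Pi$ by maximality. In particular, the members of $\Pi$ are minimal in
$\Ass(M)$.

Let $M'$ be the submodule of elements annihilated by a power of
$\prod_{\q\in\Ass(M)\setminus\Pi}\q$, and put $\bar M=M/M'$. Then
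$$\Ass(M')=\Ass(M)\setminus\Pi,\qquad\Ass(\bar M)=\Pi,$$
so both modules are admissible. Let $D\subset X$ be the annihilator of $M'$,
and let $\pi:X\to X'=X/D$ be the projection. The duals of $X'$ and $D$ are
$M'$ and $\bar M$. We denote by $\B'$ the factor defined by $\pi$, and by
$\bar a$ the image of $a\in M$ in $\bar M$.

From now on $\A$ is an arbitrary factor, and $P$ is the conditional
expectation on $\A$.

\begin{prop}\label{comm}
$P$ commutes with the conditional expectation on $\B'$.
\end{prop}
{\bf Proof.} Since $P$ is self-adjoint, it is enough to prove that
$c=\langle P\chi_b,\chi_a\rangle$ vanishes for $b\in M'$ and $a\notin M'$. We
may assume that $\Pi\ne\Ass(M)$.

For each $\q\in\Ass(M)\setminus\Pi$ we choose a finite set $S_\q$ which is not
$\q$-independent, but is $\p_0$-independent if $\q$ has characteristic $p$.
This is possible by (b) and the remarks above. There is $f_\q\in\q$ which is
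supported on $S_\q$ and has a coefficient equal to $1$. We extend it to a
basis $\mathcal{E}_\q$ of the free $\OO$-module spanned by
$\{u^n:n\in S_\q\}$.

Let $\q_1,\ldots,\q_N$ be a list in which each of these primes occurs $t$
times, and consider
$$A=q(\q_1)^{j_1}S_{\q_1}+\cdots+q(\q_N)^{j_N}S_{\q_N}\subset\Gamma .$$
For any finite subgroup $E\subset\bar M$, Lemma \ref{indep} shows that the sum
$\sum_{n\in S_\q}u^{q(\q)^jn}E$ is direct for large $j$. So we can choose
$j_1,\ldots,j_N$ successively in such a way that $|A|=\prod_i|S_{\q_i}|$ and
the sum of the cyclic groups $\Z u^n\bar a$, $n\in A$, is direct. On each
coset of $D$ the functions $\chi_{u^na}$, $n\in A$, are then independent
random variables with mean zero.

The $\OO$-span of $\{u^n:n\in A\}$ is spanned by the $|A|$ products
$$\prod_{i=1}^N\sigma_{q(\q_i)}^{j_i}(f_i),\qquad f_i\in\mathcal{E}_{\q_i}.$$
Choose $k$ such that $\prod\q^k$ annihilates $b$. By (\ref{frob}), such a
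product annihilates $b$ if, for every $\q$, there are at least $k$ indices $i$
with $\q_i=\q$ and $f_i=f_\q$. The proportion $\epsilon_t$ of the remaining
products tends to $0$ as $t\to\infty$. Hence the set $\Omega$ of values of the
vector $(\chi_{u^nb})_{n\in A}$ has at most $|\OO|^{\epsilon_t|A|}$ elements.

As $\A$ is invariant, $c=\langle P\chi_{u^nb},\chi_{u^na}\rangle$ for every
$n$. The vector $(P\chi_{u^nb})_{n\in A}$ lies a.e.\ in the convex hull of
$\Omega$. Applying Hoeffding's inequality on each coset of $D$, we obtain
$$|c|\le\int\max_{w\in\Omega}\Big|\frac1{|A|}\sum_{n\in A}
w_n\overline{\chi_{u^na}}\Big|\,d\lambda
\le C\sqrt{\frac{\log(2|\Omega|)}{|A|}}$$
with an absolute constant $C$. The right hand side tends to $0$ as
$t\to\infty$.
$\hfill\Box$

\medskip
We give $u_1,\ldots,u_\kappa$ rationally independent real weights. We extend
the resulting valuation $w$ of $\F_q(u_1,\ldots,u_\kappa)$ to the field of
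fractions of $R/\p_0$, which is a finite extension, and put $v(n)=w(u^n)$.
The homomorphism $v:\Gamma\to\mathbb{R}$ is injective on
$\Z^\kappa\times\{0\}$, and its image has rank $\kappa$. Since $\kappa<d$,
its kernel is non-zero.

\begin{lemma}\label{half}
Let $S$ be a finite subset of $\{n:v(n)>0\}$, and let $a,a_n\in M$. If
$a=\sum_{n\in S}u^{q^jn}a_n$ for infinitely many $j$, then $a\in M'$.
\end{lemma}
{\bf Proof.} Let $R_0=\OO[u^n:n\in S]$, and let $J$ be the ideal of $R_0$
generated by these monomials. Let $N\subset\bar M$ be the $R_0$-module
generated by the $\bar a_n$. Then $\bar a\in\bigcap_iJ^iN$. By Krull's
intersection theorem, $(1-f)\bar a=0$ for some $f\in J$. If $\bar a\ne0$, then
$1-f$ lies in some $\p\in\Pi$. So modulo $\p$, the element $1$ is an
$\F_q$-linear combination of monomials $u^n$ with $v(n)>0$. As $\p$ and $\p_0$
have the same independent sets, this is also true modulo $\p_0$. That
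contradicts $w(1)=0$.
$\hfill\Box$

\section{Fourier multipliers}
For $\gamma\in\bar M$, let $L_\gamma$ be the closed span of
$\{\chi_a:\bar a=\gamma\}$. These are the eigenspaces of the translation
action of $D$ on $L^2(X)$. We write $g_\gamma$ for the component of $g$ in
$L_\gamma$. It is continuous if $g$ is.

A continuous function $\mu$ on $X'\times\bar M$ which vanishes at infinity
acts on $L^2(X)$ by
$$(\mu g)(x)=\sum_{\gamma\in\bar M}\mu(\pi x,\gamma)\,g_\gamma(x).$$
We call these operators {\it multipliers}. The operator norm of $\mu$ is its
supremum norm, so the multipliers form a norm closed algebra.

\begin{prop}\label{mult}
There is a multiplier $\mu\ge0$ which commutes with $P$ and is injective on
$L^2(\A)$.
\end{prop}

We shall obtain $\mu$ as a sum of operators of the following kind. Let
$\mathcal{H}$ be the Hilbert space ultrapower of $L^2(X)$. It consists of the
bounded sequences $(h_j)_{j\in\mathbb{N}}$, with norm
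$\lim_{j\to\omega}\|h_j\|_2$, modulo those of norm zero. For $m\ne0$, let
$\mathcal{H}_m$ be the closed span of the sequences
$$(c_j\cdot T_{q^jm}h)_j,$$
where $h\in L^2(X)$ and the $c_j$ are uniformly bounded $\B'$-measurable
functions. Let $Q_m$ be the orthogonal projection on $\mathcal{H}_m$. Given a
finite set $S\subset\{n:v(n)>0\}$ and measurable functions $(g_n)_{n\in S}$
with $|g_n|\le1$, we define
$$G_j=\prod_{n\in S}T_{q^jn}g_n,\qquad Vh=(hG_j)_j\in\mathcal{H},\qquad
W=V^*Q_mV .$$
Thus $W$ is a positive contraction of $L^2(X)$. If $V'$ is defined by other
inputs $g_n'$, then mixing gives
\begin{equation}\label{lip}
\|(V-V')h\|\le\sum_n\lim_j\|h\,T_{q^jn}(g_n-g_n')\|_2
=\|h\|_2\sum_n\|g_n-g_n'\|_2 .
\end{equation}

\begin{lemma}\label{W}
$W$ is a multiplier. If the $g_n$ are $\A$-measurable, then $W$ commutes
with $P$.
\end{lemma}
{\bf Proof.} Multiplication by a bounded $\B'$-measurable function preserves
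$\mathcal{H}_m$, and so does its adjoint. Hence $W$ commutes with all such
multiplications.

For the first assertion we may assume, by (\ref{lip}), that the $g_n$ are
trigonometric polynomials. Then $(G_j)$ is a linear combination of finitely
many sequences $(\chi_{b_j})$, where $b_j=\sum_{n\in S}u^{q^jn}a_n$. Fix one of
them, and let $a\in M$. The sequence $(\chi_{a+b_j})$ belongs to
$\mathcal{H}_m$ if, for some $\gamma\in\bar M$,
\begin{equation}\label{cond}
\bar a+\bar b_j=u^{q^jm}\gamma\quad\mbox{for $\omega$-almost all }j .
\end{equation}
Otherwise it is orthogonal to $\mathcal{H}_m$. If (\ref{cond}) holds for both
$(a,\gamma)$ and $(a',\gamma')$, then
$\bar a-\bar a'=u^{q^jm}(\gamma-\gamma')$ for two different values of $j$. By
(a) this forces $\gamma=\gamma'$ and $\bar a=\bar a'$. Hence $W$ vanishes on
all but finitely many $L_\gamma$.

Next, $V^*(\chi_{a+b_j})$ is the weak limit of $\overline{G_j}\chi_{a+b_j}$.
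It is a finite linear combination of characters $\chi_{a+b}$. Here
$b=b_j-b_j'$ for $\omega$-almost all $j$, with $(b_j')$ of the same form as
$(b_j)$. By Lemma \ref{half}, $b\in M'$. Thus $W\chi_a$ is the product of
$\chi_a$ and a trigonometric polynomial on $X'$. By the first paragraph, $W$
acts on all of $L_{\bar a}$ as multiplication by this polynomial. So $W$ is a
multiplier.

Suppose now that the $g_n$ are $\A$-measurable. Applied termwise, $P$ defines
an orthogonal projection $P^\omega$ of $\mathcal{H}$, and $VP=P^\omega V$. It
remains to see that $P^\omega$ preserves $\mathcal{H}_m$. The function
$P(c_jT_{q^jm}h)$ does not change if $h$ is replaced by its conditional
expectation on $\A\vee\B'$. By linearity and density we may therefore take
$h=cg$, with $c\in L^\infty(\B')$ and $g\in L^\infty(\A)$. Then
$$P(c_jT_{q^jm}h)=P(c_jT_{q^jm}c)\cdot T_{q^jm}g .$$
The first factor is uniformly bounded, and it is $\B'$-measurable by
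Proposition \ref{comm}.
$\hfill\Box$

\medskip\noindent
{\bf Proof of Proposition \ref{mult}.}
Consider all operators $W$ with $\A$-measurable inputs. By (\ref{lip}) this
family contains a norm dense sequence $(W_i)$. By Lemma \ref{W},
$\mu=\sum2^{-i}W_i$ is a non-negative multiplier which commutes with $P$.
Suppose that $\mu h=0$ for some $h\in L^2(\A)$ with $\|h\|_2=1$. Then
$Q_mVh=0$ for all $m\ne0$ and all $V$ with $\A$-measurable inputs.

We consider the stationary process $(x_n)_{n\in\Gamma}$ obtained by
restricting $\nu$ to the copy of $\Gamma$ in $\Delta$ which belongs to $q$. Let
$\mathcal{F}_0$ be the $\sigma$-algebra generated by all the $\pi(x_n)$. By
(\ref{limit}) and stationarity, the vanishing of $Q_mVh$ implies that
\begin{equation}\label{orth}
\mathbb{E}\big(h(x_n)\overline{h(x_{n'})}\mid\mathcal{F}\big)=0
\qquad(n\ne n'),
\end{equation}
whenever $\mathcal{F}$ is generated by $\mathcal{F}_0$ and $\A$-measurable
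functions of coordinates $x_k$ with $v(k)>v(n)$. We shall show that
(\ref{orth}) requires more entropy than Lemma \ref{growth} allows.

Fix $m\ne0$ with $v(m)=0$, and $a\in M$ with $c=|\langle h,\chi_a\rangle|>0$.
For large $K$, list the points of $\{1,\ldots,K\}^\kappa\times\{0\}$ as
$k_1,k_2,\ldots$ with $v(k_1)>v(k_2)>\cdots$. Put
$$I_i=\{k_i+m,\ldots,k_i+Km\},\qquad1\le i\le K^\kappa .$$
Let $\mathcal{F}_i$ be generated by $\mathcal{F}_0$ and the $\A$-measurable
functions of $x_n$, $n\in I_1\cup\cdots\cup I_i$. Let $Z$ be the finite valued
random vector with entries $Z_n=\chi_a(x_n)$, $n\in\bigcup_iI_i$. The
component of $a$ of order prime to $p$ lies in $M'$. So Lemma \ref{growth}
gives
\begin{equation}\label{upper}
H(Z\mid\mathcal{F}_0)\le CK^\kappa,
\end{equation}
where $C$ does not depend on $K$.

Fix $i$. On an enlarged probability space, let $Z'$ have the same conditional
law as $Z$ given $\mathcal{F}_{i-1}$, and be conditionally independent of
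$\mathcal{F}_i$ given $\mathcal{F}_{i-1}$. Define
$$U=\frac1K\sum_{n\in I_i}h(x_n)\overline{Z_n},\qquad
U'=\frac1K\sum_{n\in I_i}h(x_n)\overline{Z_n'} .$$
We have $|\mathbb{E}U|=c$ and $\mathbb{E}|U|^2\le1$. On the other hand,
(\ref{orth}) and conditional independence give $\mathbb{E}|U'|^2=1/K$. Hence
$$\mathbb{P}(|U|\ge c/2)\ge\frac{c^2}4,\qquad
\mathbb{P}(|U'|\ge c/2)\le\frac4{c^2K}.$$
The difference $H(Z\mid\mathcal{F}_{i-1})-H(Z\mid\mathcal{F}_i)$ is the
relative entropy of the joint law of $(\mathcal{F}_i,Z)$ with respect to that
of $(\mathcal{F}_i,Z')$. If an event has probability $s$ under the first law
and $s'$ under the second, this relative entropy is at least
$s\log(1/s')-\log2$. Therefore
$$H(Z\mid\mathcal{F}_{i-1})-H(Z\mid\mathcal{F}_i)\ge
\frac{c^2}4\log\frac{c^2K}4-\log2 .$$
Summing over the $K^\kappa$ values of $i$ contradicts (\ref{upper}) when $K$
is large.
$\hfill\Box$

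\section{Measurable factors}
For $\xi\in X'$, let $X_\xi=\pi^{-1}(\xi)$, with its Haar measure
$\lambda_\xi$. Let $C_D(\A)$ be the space of those functions in $C(\A)$ which
are invariant under an open subgroup of $D$. Such a function takes finitely
many values on each $X_\xi$.

\begin{lemma}\label{fibre}
For almost every $\xi\in X'$, every $g\in C(\A)$ is a uniform limit on $X_\xi$
of functions in $C_D(\A)$.
\end{lemma}
{\bf Proof.} Let $\mu$ be as in Proposition \ref{mult}. The projection on
$\ker\mu$ commutes with $P$, so it annihilates $L^2(\A)$. As $C(\A)$ is
separable, almost every $\xi$ has the following property:
\begin{equation}\label{null}
\mbox{if $\mu(\xi,\gamma)=0$, then $g_\gamma=0$ on $X_\xi$ for all
$g\in C(\A)$.}
\end{equation}
We fix such a $\xi$. Let $L$ be the closure in $L^2(\lambda_\xi)$ of the
restriction of $C(\A)$, and let $P_\xi$ be the orthogonal projection on $L$.
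Since $C(\A)$ is a self-adjoint unital algebra, $P_\xi$ is a conditional
expectation. In particular it does not increase the essential supremum norm.

For $t\ge0$, let $E_t$ be the projection of $L^2(\lambda_\xi)$ on the closed
span of those characters $\chi_a$ for which $\mu(\xi,\bar a)=t$. Let $t>0$.
Since $\mu$ vanishes at infinity, $E_t$ has finite rank. For the same reason
there is a continuous function $\psi$ with $\psi(t)=1$ which vanishes near $0$
and at all other values of $\mu(\xi,\cdot)$. The multiplier $\psi(\mu)$
commutes with $P$ and involves only finitely many $\gamma$. So it maps $C(\A)$
into $C_D(\A)$, and on $X_\xi$ it acts as $E_t$.

It follows that $E_t$ preserves $L$, and hence commutes with $P_\xi$. Being
finite dimensional, $E_tL$ consists of restrictions of functions in $C_D(\A)$.
So if $\mu(\xi,\bar a)=t>0$, then $P_\xi\chi_a=E_tP_\xi\chi_a$ is such a
restriction. If $\mu(\xi,\bar a)=0$, then $P_\xi\chi_a=0$ by (\ref{null}). To
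finish, we approximate $g\in C(\A)$ uniformly by trigonometric polynomials and
apply $P_\xi$, which fixes $g$.
$\hfill\Box$

\medskip
We write $x\sim y$ if $x$ and $y$ lie in the same clopen sets of $\A$. A point
$x$ is {\it regular\/} for $\A$ if every function in $C(\A)$ is constant on
the equivalence class of $x$.

\begin{prop}\label{reg}
For every admissible $M$ and every factor $\A$, almost every point of $X$ is
regular.
\end{prop}
{\bf Proof.} We use induction on the number of associated primes, the case
$M=0$ being trivial. The induction hypothesis applies to the factor
$\A'=\A\cap\B'$ of $X'$. So almost every $\xi\in X'$ is regular for $\A'$ and
satisfies the conclusion of Lemma \ref{fibre}. We fix such a $\xi$, and show
that every $x\in X_\xi$ is regular.

Let $[\xi]$ be the equivalence class of $\xi$ with respect to $\A'$. By
Proposition \ref{comm}, for $g\in C(\A)$ the continuous function
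$\eta\mapsto\int g\,d\lambda_\eta$ belongs to $C(\A')$. It is therefore
constant on $[\xi]$. Let $G:X\to\mathbb{C}^{\mathbb{N}}$ be a map whose
coordinates form a dense sequence in $C(\A)$. As $C(\A)$ is a self-adjoint
algebra, $G_*\lambda_\eta=G_*\lambda_\xi$ for all $\eta\in[\xi]$. Comparing
supports, we get $G(X_\eta)=G(X_\xi)$. In other words, for every
$y\in\pi^{-1}[\xi]$ there is $y^*\in X_\xi$ such that
\begin{equation}\label{star}
g(y^*)=g(y)\quad\mbox{for all }g\in C(\A).
\end{equation}

Now let $y\sim x$. Then $\pi(y)\in[\xi]$. We claim that $h(y)=h(x)$ for every
$h\in C_D(\A)$. By (\ref{star}), $h$ maps $\pi^{-1}[\xi]$ into the finite set
$h(X_\xi)$. We surround the points of this set by disjoint open discs. The
class $[\xi]$ is the intersection of the clopen sets of $\A'$ which contain
$\xi$. By compactness, for one such set $B$ the image $h(\pi^{-1}B)$ lies in
the union of the discs. If $O$ is the disc around $h(x)$, then
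$\pi^{-1}(B)\cap h^{-1}(O)$ is a clopen set of $\A$. It contains $x$, and hence
$y$. Since $h(y)\in h(X_\xi)$, the claim follows.

By the claim and (\ref{star}), every function in $C_D(\A)$ takes the same value
at the points $x$ and $y^*$ of $X_\xi$. By Lemma \ref{fibre}, so does every
$g\in C(\A)$. Therefore $g(x)=g(y^*)=g(y)$.
$\hfill\Box$

\medskip\noindent
{\bf Proof of Theorem \ref{main}.}
We enumerate the clopen sets of $\A$, and let $\mathcal{P}_i$ be the partition
generated by the first $i$ of them. The atoms of $\mathcal{P}_i$ containing a
point $x$ are compact sets of positive measure, and they decrease to the class
of $x$. If $x$ is regular and $g\in C(\A)$, it follows that
$\mathbb{E}(g\mid\mathcal{P}_i)(x)\to g(x)$. By Proposition \ref{reg}, every
$g\in C(\A)$ is thus measurable with respect to $\bigvee_i\mathcal{P}_i$,
modulo null sets. By Proposition \ref{dense} these functions generate $\A$.
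$\hfill\Box$

\medskip\noindent
{\bf Proof of Theorem \ref{cont}.}
The embedding induces an equivariant isometry $\theta:L^2(\A)\to L^2(Y)$ which
is multiplicative on bounded functions. It preserves weak limits, so it takes
dual functions with $\A$-measurable inputs to dual functions on $Y$. If
$B\in\A$ is clopen, Proposition \ref{finite} and Lemma \ref{dual} show that
the indicator function $\theta(1_B)$ agrees a.e.\ with a continuous function.
Hence it is the indicator of a clopen set.
$\hfill\Box$

\medskip\noindent
{\bf Proof of Corollary \ref{cor}.}
The $\F_p$-valued indicator of a clopen set depends on finitely many
coordinates, and so is a polynomial in them. Thus 1) follows from
Theorem \ref{main}.

The same theorem shows that $X_\A$ is a model of $\A$. By Theorem \ref{cont},
a measurable factor map between two such models pulls back clopen sets to
clopen sets, modulo null sets. Both measures have full support, so Stone
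duality gives 2).

For 3), let $B$ be clopen. The condition $B\in\A$ means that $P1_B=1_B$, so it
defines a closed set of factors. We show that this set is also open. By
Proposition \ref{finite}, $1_B$ is a finite linear combination of dual
functions with inputs $1_B$ and $1-1_B$. Replacing $1_B$ by $P1_B$ in all
inputs gives an $\A$-measurable function $g$. If $\|P1_B-1_B\|_2$ is small
enough, then $\|g-1_B\|_\infty<1/2$ by Lemma \ref{dual}, and so $B\in\A$. By
Theorem \ref{main}, these open and closed sets separate distinct factors.
$\hfill\Box$

\end{document}
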